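\documentclass[11pt,envcountsame]{llncs}
\usepackage{amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{A Short Proof of the Dichotomy for Classified Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc classified stable matching} problem, each institute sorts its applicants into classes and bounds, from below and from above, the number it hires from each class. Huang proved a dichotomy for every fixed set of order types of classifications. If all of them are downward forests, the problem is solvable in polynomial time; otherwise it is NP-complete. We give a short, self-contained proof.

For the first half, we let the institutes make the offers, and we never let an institute consider a set that violates one of its bounds. A single exchange lemma then proves the algorithm correct. No deficiency numbers, matroid kernels or rural hospitals theorem are needed.

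For the second half, we reduce from satisfiability, using one institute per variable and two per clause. We also prove that the reduction can be fitted to any prescribed order types, and that the problem is in NP.
\end{abstract}

\section{Introduction}

Suppose that a department has five positions, and wants to fill at least one and at most three of them with theorists. Other departments, each with rules of its own, compete for the same candidates. Can the candidates be placed so that all rules are obeyed and no department can tempt a better group to join it? Without such rules the answer is always yes~\cite{GS}. With them it may be no, and Huang~\cite{Huang} determined when the question is easy to decide.

We recall his model. There are applicants and institutes, and each has a strict preference list over part of the other side. Acceptability is mutual, and an applicant prefers any institute on his list to being unassigned. We write $\succ_e$ for the preference of $e$, $\LL^i$ for the list of institute $i$, and $m$ for the total length of all lists. Institute $i$ has a \emph{capacity} $Q(i)$ and a \emph{classification} $\C(i)$, a family of non-empty subsets of $\LL^i$ called \emph{classes}. Each class $C$ carries bounds $q^-(C)$ and $q^+(C)$. A \emph{matching} $\mu$ assigns each applicant $a$ to at most one institute $\mu(a)$ on his list, and $\mu(i)$ is the set assigned to $i$. We abbreviate $X\cup\{a\}$ and $X\setminus\{a\}$ to $X+a$ and $X-a$.

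\begin{definition}
A set $X\subseteq\LL^i$ is \emph{feasible} for $i$ if $|X|\le Q(i)$ and $q^-(C)\le|X\cap C|\le q^+(C)$ for all $C\in\C(i)$. A set $X\subseteq\LL^i$ \emph{dominates} $Y\subseteq\LL^i$ if $X\ne Y$, $|X|\ge|Y|$, and for every $t\le|Y|$, institute $i$ likes the $t$-th best member of $X$ at least as much as the $t$-th best member of $Y$.
\end{definition}

Domination is a strict partial order. Adding an applicant to $Y$, or replacing a member of $Y$ by a better applicant, gives a set that dominates $Y$.

\begin{definition}
Given a matching $\mu$, an applicant $a\in\LL^i$ is \emph{willing} to join $i$ if $i\succeq_a\mu(a)$. A \emph{blocking group} at $i$ is a feasible set of applicants willing to join $i$ that dominates $\mu(i)$. The matching is \emph{stable} if every $\mu(i)$ is feasible and there is no blocking group.\footnote{This is Definition~2 of~\cite{Huang}, with all members of the group required to be willing, as the text there explains. Its strictness condition amounts to saying that the group differs from $\mu(i)$.}
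\end{definition}

\subsubsection*{Our Results}

We give a new proof of Huang's dichotomy theorem. Its statement needs one more definition.

\begin{definition}
The \emph{order type} of a classification is the inclusion poset of the non-empty sets $C\cap C'$, where $C$ and $C'$ are classes, possibly equal. A poset is a \emph{downward forest} if the elements above any given element form a chain. For a fixed finite set $\PP$ of order types,\footnote{Each member of $\PP$ is thus the poset of some classification. Otherwise the problem would have no instances.} $\PP$-{\sc classified stable matching} consists of the instances in which the order types that occur are, up to isomorphism, exactly those in $\PP$.
\end{definition}

\begin{theorem}[Huang~\cite{Huang}]\label{thm:main}
If every member of $\PP$ is a downward forest, then in polynomial time one can find a stable matching in an instance of $\PP$-{\sc classified stable matching}, or decide that none exists. Otherwise, deciding whether one exists is NP-complete, even when all lower bounds are zero.
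\end{theorem}

Two classes $A,B$ \emph{cross} if $A\setminus B$, $A\cap B$ and $B\setminus A$ are all non-empty. A classification without crossing classes is \emph{laminar}. An order type is a downward forest exactly when the classification is laminar. Indeed, crossing classes are incomparable elements above their intersection. In a laminar family, on the other hand, every non-empty intersection is a class, and the classes containing it form a chain.

The earlier proofs for the laminar case let an institute hold a set that falls short of its lower bounds. This creates two tasks. One must describe the sets that can still be completed. One must also show that a shortfall at the end rules out every stable matching. Both tasks disappear if each institute always makes offers to a best \emph{feasible} set among the applicants who have not turned it down. An institute that has no such set left is itself the evidence that no stable matching exists. Section~\ref{sec:laminar} carries this out.

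Section~\ref{sec:np} proves the NP-completeness. Every gadget has three applicants and uses only the smallest possible pair of crossing classes. These two sections are the whole proof of Theorem~\ref{thm:main}, and the only outside result they use is the NP-completeness of {\sc sat}.

Huang also showed that the applicant-optimal stable matching of a laminar instance can be found in $O(m^2)$ time. The dichotomy does not need this, but the appendix derives it from the same exchange lemma. We do not treat the further structural and polyhedral results of~\cite{Huang}.

\subsection{Related Work}

Huang's algorithm has the applicants propose, and maintains a deficiency number for each class. The closest later work is that of Fleiner and Kamiyama~\cite{FK}, which gives the simplest earlier proof of the laminar case that we know. They encode the bounds in a matroid and apply Fleiner's theory of matroid kernels~\cite{Fleiner}. A kernel always exists, and either all kernels meet the lower bounds or none does. Yokoi~\cite{Yokoi} extended this approach to generalized matroids. Both papers prove more than we do, including lattice structure and results for bounds on both sides.

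Our ingredients are classical. Lemma~\ref{lem:exchange} is the exchange property of generalized matroids~\cite{MS}, which laminar bounds are known to satisfy~\cite{Yokoi}. We prove it by a walk in the class tree like the one in Lemma~8 of~\cite{Huang}. Letting firms propose, and showing that their offers stay open, goes back to Kelso and Crawford~\cite{KC} and Roth~\cite{RothJob}. For the link between constraints, exchange properties and substitutability, see~\cite{KTY,KSY}. Our contribution is to observe that this scheme can be run directly on the feasible sets, where it also decides existence.

Huang's hardness proof starts from {\sc one-in-three sat} and combines three kinds of gadgets. Related models have been shown hard by Cechl\'arov\'a et al.~\cite{CFMM}, Aziz et al.~\cite{AGSW}, and Chen, Ganian and Hamm~\cite{CGH}; the last two papers treat two overlapping types with upper bounds only. In our reduction, an applicant for each occurrence of a literal tries a variable institute first and a clause institute second. This layout is used by Yokoi~\cite{YokoiEF} for envy-free matchings, with four classes and lower bounds. Our clause gadget is a cyclic example of the kind familiar from markets with couples~\cite{RothCouples}.

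Chen, Ganian and Hamm~\cite{CGH} also show that the problem is $\Sigma_2^{\rm P}$-complete when the classifications are unrestricted. Membership in NP therefore needs an argument, and we supply one. They note the corresponding fact for boundedly many types in their own model.

\section{An Algorithm for Laminar Classifications}\label{sec:laminar}

Assume that every $\C(i)$ is laminar, and discard institutes with empty lists. Add $\LL^i$ to $\C(i)$ with bounds $0$ and $Q(i)$, and add every singleton with bounds $0$ and $1$. If a set now occurs more than once, keep one copy with the tightest bounds. The feasible sets are unchanged. The classes form a tree with root $\LL^i$ and the singletons as leaves, and every other class is the disjoint union of its children.

Give each $a\in\LL^i$ the \emph{weight} $w_i(a)=|\{b\in\LL^i: a\succeq_i b\}|$, and let the weight of a set be the sum over its members. Weights are positive and increase with preference. Hence a set that dominates $Y$ is heavier than $Y$. A \emph{best subset} of $S\subseteq\LL^i$ is a feasible subset of $S$ of maximum weight.

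The algorithm is shown in Figure~\ref{fig:alg}. The set $S_i$ consists of the applicants who have not declined institute $i$, and $X_i$ consists of those to whom $i$ currently makes an offer.

\begin{figure}[h]
\hrule\medskip
\begin{tabular}{@{}r@{\quad}p{0.9\textwidth}@{}}
0: & Set $S_i:=\LL^i$ for every institute $i$.\\
1: & \textbf{If} some $S_i$ has no feasible subset, report that no stable matching exists, and stop.\\
2: & For every $i$, let $X_i$ be a best subset of $S_i$.\\
3: & \textbf{If} the sets $X_i$ are pairwise disjoint, return the matching with $\mu(i)=X_i$, and stop.\\
4: & Choose $a\in X_i\cap X_j$ with $i\succ_a j$. Set $S_j:=S_j-a$ (applicant $a$ \emph{declines} $j$), and go to Line 1.
\end{tabular}
\medskip\hrule
\caption{The institutes make offers to feasible sets only.}
\label{fig:alg}
\end{figure}

\subsection{Correctness of the Algorithm}

The first two lemmas concern a single institute $i$.

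\begin{lemma}\label{lem:exchange}
Let $X$ and $Y$ be feasible, and let $a\in X\setminus Y$. Then $X-a$ and $Y+a$ are both feasible, or there is $b\in Y\setminus X$ such that $X-a+b$ and $Y+a-b$ are both feasible.
\end{lemma}

\begin{proof}
Put $d(C)=|X\cap C|-|Y\cap C|$. The value of $d$ at a non-leaf class is the sum of its values at the children. Every integer between $|X\cap C|$ and $|Y\cap C|$ lies within the bounds of $C$. So moving one member of $C$ from $X$ to $Y$ respects these bounds if $d(C)>0$, and moving one from $Y$ to $X$ respects them if $d(C)<0$.

If $d>0$ on all classes containing $a$, the first alternative holds. Otherwise, let $C$ be the smallest class containing $a$ with $d(C)\le0$. It is not a leaf, since $d(\{a\})=1$. Its child containing $a$ has $d>0$, so another child has $d<0$. From that child, descend through classes with $d<0$ to a leaf $\{b\}$. Then $b\in Y\setminus X$.

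Now swap $a$ and $b$. A class containing $a$ but not $b$ has $d>0$, a class containing $b$ but not $a$ has $d<0$, and all other counts are unchanged. So the second alternative holds. \qed
\end{proof}

\begin{lemma}\label{lem:improve}
Let $X$ be a best subset of $S$, let $Y\subseteq S$ be feasible, and let $a\in X\setminus Y$. Then some feasible subset of $Y+a$ dominates $Y$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:exchange}. In the first case, take $Y+a$. In the second, $X-a+b$ is a feasible subset of $S$, so it is no heavier than $X$. Thus $a\succ_i b$, and we take $Y+a-b$. \qed
\end{proof}

\begin{lemma}\label{lem:safe}
If $\mu$ is any stable matching, then $\mu(i)\subseteq S_i$ for all $i$ throughout the algorithm. In particular, a report in Line~1 is correct.
\end{lemma}

\begin{proof}
Consider the first time that this fails. An applicant $a$ with $\mu(a)=j$ declines $j$, while $a\in X_i$ and $i\succ_a j$. Since $\mu(i)\subseteq S_i$ still holds, Lemma~\ref{lem:improve} gives a feasible subset of $\mu(i)+a$ that dominates $\mu(i)$. Its members are all willing to join $i$, so it blocks $\mu$, a contradiction. \qed
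\end{proof}

\begin{lemma}\label{lem:stable}
A matching $\mu$ returned in Line~3 is stable.
\end{lemma}

\begin{proof}
We first show that an offer is repeated unless it is declined. Let $a\in X_i$ in one round, and suppose that $a$ remains in $S_i$. Let $Y$ be the set chosen by $i$ in the next round. If $a\notin Y$, Lemma~\ref{lem:improve} gives a feasible subset of $Y+a$ heavier than $Y$. This contradicts the choice of $Y$.

An applicant never declines his best current offer, so his best offer never gets worse. Hence anyone who has declined $i$ ends up at an institute he prefers to $i$. A blocking group at $i$ would therefore be a feasible subset of the final $S_i$ that is heavier than $X_i$, which is impossible. \qed
\end{proof}

\begin{theorem}\label{thm:laminar}
For laminar classifications, the algorithm finds a stable matching or correctly reports that there is none, in polynomial time. If all lower bounds are zero, a stable matching exists.
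\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:safe} and~\ref{lem:stable}. With zero lower bounds the empty set is feasible, so the algorithm never stops in Line~1. Every round but the last shrinks some $S_j$, so there are at most $m+1$ rounds.

Lines~1 and~2 are a routine dynamic program. For a class $C$ and $0\le t\le|C|$, let $f_C(t)$ be the largest weight of a $t$-element subset of $S_i\cap C$ that obeys the bounds of $C$ and its descendants, or $-\infty$ if there is none. The tables of the leaves are immediate. For any other class, merge the tables of its children one at a time by the rule $(f\oplus f')(t)=\max_s\,(f(s)+f'(t-s))$. Then set the entries outside its bounds to $-\infty$. The largest entry at the root yields a best subset, or shows that none exists. Merging tables for $p$ and $p'$ applicants costs $O(pp')$, and each pair of applicants is brought together once, so the cost is $O(|\LL^i|^2)$. \qed
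\end{proof}

\section{NP-completeness for Crossing Classes}\label{sec:np}

\begin{theorem}\label{thm:np}
If some member of $\PP$ is not a downward forest, then deciding whether an instance of $\PP$-{\sc classified stable matching} has a stable matching is NP-complete, even when all lower bounds are zero.
\end{theorem}

We reduce from {\sc sat} with every variable occurring exactly twice positively and once negatively. This standard restriction~\cite{Tovey} is obtained as follows. Replace the $k$ occurrences of a variable by new variables $v_1,\dots,v_k$, and force these to be equal by the clauses $\neg v_t\vee v_{t+1}$, with indices modulo $k$. Each new variable occurs three times and with both signs. Reverse its sign if necessary.

\subsubsection*{The Gadgets}

A \emph{V-institute} lists three applicants $x,y,z$ in some order. It has capacity $2$, and two classes $\{x,y\}$ and $\{y,z\}$ with upper bound $1$ each. Its feasible sets are $\emptyset$, the singletons, and $\{x,z\}$.

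For each variable $v$, create \emph{literal applicants} $x_v,z_v$ for its positive occurrences and $y_v$ for its negative occurrence, together with a V-institute $I_v$. For each clause $c$, create applicants $x_c,y_c,z_c$, a V-institute $H_c$, and an institute $K_c$ with capacity $1$ and no classes. Let $\Lambda_c$ list the literal applicants of $c$ in any order. The preferences are as follows.

\begin{center}
\begin{tabular}{r@{\ }l@{\qquad}|@{\qquad}r@{\ }l}
$I_v$: & $y_v\succ x_v\succ z_v$ & $x_c$: & $K_c\succ H_c$\\
$H_c$: & $x_c\succ y_c\succ z_c$ & $y_c$: & $H_c$\\
$K_c$: & $\Lambda_c\succ z_c\succ x_c$ & $z_c$: & $H_c\succ K_c$\\
 & & an occurrence of $v$ in $c$: & $I_v\succ K_c$
\end{tabular}
\end{center}

At $I_v$, the feasible sets that no feasible set dominates are exactly $\{y_v\}$ and $\{x_v,z_v\}$. At $H_c$, the set $\{x_c,z_c\}$ dominates every other feasible set.

\begin{lemma}\label{lem:reduction}
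This instance has a stable matching if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Take a satisfying assignment. Give $I_v$ the applicants of its false literal, that is, $\{y_v\}$ if $v$ is true and $\{x_v,z_v\}$ otherwise. Give $H_c$ the set $\{x_c,z_c\}$, and give $K_c$ the first applicant in $\Lambda_c$ whose literal is true. The sets at $I_v$ and $H_c$ are undominated. Anyone whom $K_c$ would prefer stands for a false literal, so he has his first choice and is unwilling. The matching is stable.

Conversely, let $\mu$ be stable. All three applicants of $I_v$ rank it first, so $\mu(I_v)$ is $\{y_v\}$ or $\{x_v,z_v\}$. Make $v$ true in the first case and false in the second. Suppose that a clause $c$ is false. Then all of $\Lambda_c$ is assigned to variable institutes, so $K_c$ can hold only $x_c$ or $z_c$.
\begin{itemize}
\item Suppose that $\mu(x_c)\ne K_c$. Then $x_c$ and $z_c$ are both willing to join $H_c$, so $\mu(H_c)=\{x_c,z_c\}$. Now $K_c$ is empty, and $\{x_c\}$ blocks at $K_c$.
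\item Suppose that $\mu(x_c)=K_c$. Then $\mu(H_c)=\{y_c\}$, since otherwise $\{y_c\}$ blocks at $H_c$. Now $z_c$ is unassigned, and $\{z_c\}$ blocks at $K_c$.
\end{itemize}
Both cases contradict stability, so every clause is true. \qed
\end{proof}

\subsubsection*{Fitting the Order Types}

Fix one classification for each member of $\PP$. These have constant size, and one of them, $\C^*$, has crossing classes $A$ and $B$. Add to the instance one institute of capacity $1$ for each member of $\PP$, with a fresh copy of the corresponding classification. Add one more institute $J$. Give $J$ and each original institute a fresh copy of $\C^*$ as its classification. The order types that occur are now exactly those in $\PP$.

At a V-institute, identify $x,y,z$ with elements of $A\setminus B$, $A\cap B$, $B\setminus A$ respectively, and give $A$ and $B$ upper bound $1$. Every other class $C$ in the instance gets the vacuous upper bound $|C|$. Every other element of a copy becomes a new \emph{dummy} applicant, appended to the list of the institute that owns the copy. Institute $J$ lists all dummies and has capacity for all of them. Each dummy ranks $J$ first, followed by the owner of his copy if that is not $J$.

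In a stable matching $J$ holds all dummies, since otherwise the set of all dummies blocks at $J$. Once it holds them, there is no blocking group at $J$, and no dummy is willing to join any other institute. A set without dummies is feasible for an original institute exactly when it was before. So the new instance has a stable matching if and only if the old one does. With Lemma~\ref{lem:reduction}, this proves NP-hardness.

\subsubsection*{Membership in NP}

Each institute $i$ has at most $k$ distinct classes, where the constant $k$ is the largest size of a member of $\PP$. Say that two applicants are of the same \emph{kind} if they lie in the same classes of $i$. There are at most $2^k$ kinds, and the feasibility of a set depends only on how many applicants of each kind it has.

Given a matching and a blocking group $g$ at $i$, replace the members of $g$ of each kind by the same number of best willing applicants of that kind. The result is feasible and equals or dominates $g$, so it also blocks. Stability can thus be verified by testing at most $(|\LL^i|+1)^{2^k}$ sets at each institute. This completes the proof of Theorem~\ref{thm:np}. Theorems~\ref{thm:laminar} and~\ref{thm:np} together give Theorem~\ref{thm:main}. \qed

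\section{Conclusion}

The two halves of the dichotomy turn on the same exchange property. The correctness of the algorithm uses laminarity only through Lemma~\ref{lem:exchange}. A pair of crossing classes lets an institute violate that lemma, with $X=\{y\}$ and $Y=\{x,z\}$, and this one configuration is enough to build both gadgets. It would be interesting to know whether the polyhedral results of~\cite{Huang,FK} also have short proofs that work with the feasible sets directly.

\appendix

\section{The Applicant-Optimal Matching for Section~\ref{sec:laminar}}

This appendix is not needed for Theorem~\ref{thm:main}. It recovers Huang's sharper statement about the laminar case.

\begin{theorem}[Huang~\cite{Huang}]
For laminar classifications, one can decide in $O(m^2)$ time whether a stable matching exists. If so, one can find in the same time a stable matching that is best for every applicant and lexicographically worst for every institute.
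\end{theorem}

\begin{proof}
This time the applicants propose. Let $T_i$ be the set of those who have proposed to $i$ so far. Give $a\in\LL^i$ the \emph{value} $w_i(a)$ if $a\in T_i$, and $-1$ otherwise. Institute $i$ maintains a feasible set $X_i\subseteq\LL^i$ of maximum value. (If it has no feasible set, there is no stable matching.) It \emph{holds} $X_i\cap T_i$ and has \emph{rejected} $T_i\setminus X_i$. The members of $X_i\setminus T_i$ are \emph{placeholders}, which do the job of Huang's deficiency numbers.

While some applicant is held by nobody and has not exhausted his list, he proposes to the next institute on it. Let $\nu$ be the final assignment of held applicants. We return $\nu$ if no placeholder remains, and otherwise report that no stable matching exists.

\begin{quote}
\textbf{Claim.} If $a\in T_i\setminus X_i$ and $Y$ is a feasible set containing $a$, then $i$ holds some $b\notin Y$ such that $b\succ_i a$ and $Y-a+b$ is feasible.
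\end{quote}

Indeed, $X_i+a$ is infeasible by the maximality of $X_i$. So Lemma~\ref{lem:exchange} gives $b\in X_i\setminus Y$ with $Y-a+b$ and $X_i+a-b$ feasible. By maximality again, the value of $b$ is at least $w_i(a)>0$. This proves the claim.

Rejections are final, since a later $X_i$ containing $a$ could be improved by the claim. Hence an applicant is held by at most one institute, and all institutes that he prefers rejected him earlier. If no placeholder remains, $\nu$ is stable: everyone willing to join $i$ lies in $T_i$, so a blocking group would have greater value than $X_i$.

Now let $\mu$ be any stable matching. We compare it with $\nu$ in three steps.

\smallskip
\emph{Every applicant likes $\nu$ at least as much as $\mu$.} It suffices to show that no $a$ is rejected by $i=\mu(a)$. Consider the first such rejection, and apply the claim with $Y=\mu(i)$. The institutes that $b$ prefers to $i$ rejected him earlier, so none of them is $\mu(b)$. Thus $\mu(i)-a+b$ blocks $\mu$, a contradiction.

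\smallskip
\emph{No placeholder remains.} Suppose that $|X_i|>|\mu(i)|$ at the end. Descend from the root through classes in which $X_i$ has more members than $\mu(i)$. As in Lemma~\ref{lem:exchange}, we reach $a\in X_i\setminus\mu(i)$ with $X_i-a$ and $\mu(i)+a$ feasible. By maximality $a$ is not a placeholder, so $i=\nu(a)\succeq_a\mu(a)$, and $\mu(i)+a$ blocks $\mu$. Hence $|X_i|\le|\mu(i)|$ for all $i$. Everyone assigned in $\mu$ is assigned in $\nu$, so
\[
\sum_i|X_i|\;\le\;\sum_i|\mu(i)|\;\le\;\sum_i|X_i\cap T_i|.
\]
Equality must hold. Thus $X_i\subseteq T_i$ and $|\nu(i)|=|\mu(i)|$ for all $i$.

\smallskip
\emph{Every institute likes $\mu$ lexicographically at least as much as $\nu$.} Otherwise, for some $i$, the best applicant $a$ on whom $\nu(i)$ and $\mu(i)$ differ lies in $\nu(i)$. He is willing to join $i$ under $\mu$. Lemma~\ref{lem:exchange} gives a feasible set $\mu(i)+a$, or $\mu(i)+a-b$ with $b\in\mu(i)\setminus\nu(i)$. Either one blocks $\mu$.

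\smallskip
It remains to bound the time. The dynamic program of Theorem~\ref{thm:laminar} works for arbitrary weights, and finds the initial sets in $O(m^2)$ time. There are at most $m$ proposals, each raising the value of one applicant $a$ at one institute. Let $X$ be the old optimum there and $Y$ a new one. If $a\in X$ or $a\notin Y$, then $X$ is still optimal. Otherwise, Lemma~\ref{lem:exchange} gives feasible sets $X'$ and $Y'$ with the same total value as $X$ and $Y$, where $X'$ is $X+a$ or $X+a-b$, and $a\notin Y'$. Since $Y'$ is worth no more than $X$, the set $X'$ is optimal.

So, when $a\notin X$, we need only compare $X$, $X+a$, and the sets $X+a-b$ with $b\in X$. The last of these is feasible exactly when $b$ lies in every class that $X+a$ overfills, and in no class where $X+a$ is at its lower bound. One pass up the tree and one pass down test this for all $b$ in $O(|\LL^i|)$ time. The total is $O(m^2)$. \qed
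\end{proof}

\end{document}
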